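# Regret-optimal filtering at the least possible mean-square error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabag and Hassibi constructed the linear filter with the smallest worst-case regret $\rho_*$ against the noncausal smoother. For every $\rho>\rho_*$ we determine the least mean-square error of any causal filter, linear or not, with regret at most $\rho$. An explicit nonlinear filter with $O(n)$ states attains it, where $n$ is the order of the system. This error is always less than $1.86$ times the Kalman error, and it equals the Kalman error for every first-order system. For linear filters no such constant exists. At $\rho=\rho_*$ the same conclusions hold with a lower-order term in the regret bound, and this term is optimal up to a logarithm.

## 1. Setting and previous results

### 1.1 Notation

A *signal* is a real sequence in $\ell^2(\mathbb Z)$ that vanishes at all sufficiently negative times. We write $f_{\le t}$ and $f_{>t}$ for truncations.

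A *symbol* is a real rational matrix function $B=\sum_k B_kz^{-k}$ with no pole on the unit circle. It acts by convolution, and its coefficients decay geometrically. Its causal part $\{B\}_+$ consists of the terms with $k\ge0$, and $\{B\}_-=B-\{B\}_+$. We put $\|B\|_2^2=\sum_k\|B_k\|_F^2$, with inner product $\langle\cdot,\cdot\rangle_2$, and write $\|B\|_\infty$ for the operator norm. We use two classical facts.

**Spectral factorization.** A symbol $W$ that is positive definite on the circle equals $V^*V$, where $V$ and $V^{-1}$ are causal symbols.

**Nehari's theorem** [12, 13]. The Hankel operator $\Gamma_B:f\mapsto(Bf)_{\le0}$, defined on signals supported in $t>0$, has finite rank. Its norm is $\min_X\|B-X\|_\infty$ over causal $X$. The minimum is attained by a symbol of McMillan degree at most that of $B$.

### 1.2 The problem

Consider
$$x_{t+1}=Fx_t+Gw_t,\qquad y_t=Hx_t+v_t,\qquad s_t=Lx_{t+\ell},$$
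with $x_t\in\mathbb R^n$ and $y_t\in\mathbb R^p$. Estimation is $\ell=0$ and prediction is $\ell=1$. Assume that $(F,H)$ is detectable and $(F,G)$ is stabilizable. Deleting unreachable states makes the second assumption hold without changing any transfer function.

A *filter* is any family of Borel maps $\hat s_t=\pi_t(y_{\le t})$. We judge it in two ways.

**Regret.** The system starts at rest and $\nu=(w,v)$ is an arbitrary signal. Let $\mathcal H$ and $\mathcal L$ be the transfer functions from $w$ to $y$ and $s$. Let $N$ be the error transfer function of the smoother $\mathcal L\mathcal H^*(I+\mathcal H\mathcal H^*)^{-1}$. Put
$$\operatorname{Reg}(\nu)=\|s-\hat s\|^2-\|N\nu\|^2 .$$
A filter has *level $\rho$ with allowance $\varphi$* if
$$\operatorname{Reg}(\nu)\le\rho\|\nu\|^2+\varphi(\|\nu\|)\quad\text{for every signal }\nu .$$
An allowance is a nonnegative nondecreasing function with $\varphi(x)=o(x^2)$ as $x\to\infty$. "Level $\rho$" alone means $\varphi=0$. This is the problem of [1] with $\rho=\gamma^2$. The definition in [1] uses $|\operatorname{Reg}|$, which is equivalent by Lemma 6.

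**Mean-square error.** Let $P$ be the stabilizing solution of the Kalman Riccati equation. Let $y_t=0$ for $t<0$. Let $x_0\sim\mathcal N(0,P)$ and $\nu_t\sim\mathcal N(0,I)$, $t\ge0$, be independent. Put
$$\mathrm{MSE}_T=\frac1T\sum_{t=0}^{T-1}\mathbb E|s_t-\hat s_t|^2 .$$
Lower bounds on the MSE refer to $\liminf_T\mathrm{MSE}_T$. Equalities assert that the limit exists. The MSE of the Kalman filter is denoted $J_K$.

### 1.3 Innovations

Put $R=I+HPH^\top$, $K=FPH^\top R^{-1}$ and $F_P=F-KH$. The Kalman filter is
$$\epsilon_t=R^{-1/2}(y_t-H\hat x_t),\qquad \hat x_{t+1}=F\hat x_t+KR^{1/2}\epsilon_t,\qquad \hat s^K_t=LF^\ell(\hat x_t+PH^\top R^{-1/2}\epsilon_t).$$
Since $F_P$ is stable, $\epsilon=\Theta\nu$ and $s-\hat s^K=\Xi\nu$ for causal symbols $\Theta,\Xi$ of degree at most $n$. Whiteness of the innovations and the orthogonality principle give
$$\Theta\Theta^*=I,\qquad A:=\Xi\Theta^*=\sum_{k\ge1}LP(F_P^\top)^{k-\ell}H^\top R^{-1/2}z^k .$$
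Thus $\Pi=I-\Theta^*\Theta$ is the orthogonal projection onto $\ker\Theta$. As a rational function it projects onto $\ker[\mathcal H\ \ I]$, so $N=[\mathcal L\ \ 0]\Pi=\Xi\Pi$. Put
$$S=NN^*=\mathcal L(I+\mathcal H^*\mathcal H)^{-1}\mathcal L^*,\qquad W_\rho=I+S/\rho .$$
Then $J_K=\|A\|_2^2+\|N\|_2^2$. We assume $A\ne0$, since otherwise the Kalman filter is the smoother.

The map $y\mapsto\epsilon$ is a causal bijection with causal inverse. Every filter therefore has the form $\hat s=\hat s^K+q$, with $q_t$ a function of $\epsilon_{\le t}$. For a signal $\nu$, put $u=\Pi\nu$. Then
$$s-\hat s=d+Nu,\qquad d:=A\epsilon-q,\qquad \|\nu\|^2=\|\epsilon\|^2+\|u\|^2. \tag{1}$$

In the Gaussian model the $\epsilon_t$, $t\ge0$, are independent standard normal vectors, and $s_t-\hat s^K_t$ is independent of $\epsilon_{\le t}$. Hence
$$\mathrm{MSE}_T=J_K+\frac1T\sum_{t=0}^{T-1}\mathbb E|q_t|^2. \tag{2}$$
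In particular, the linear filter $q=X\epsilon$ has MSE $J_K+\|X\|_2^2$.

### 1.4 Previous results

**The theorem of Sabag and Hassibi** [1] says, in this notation, that the linear filter $q=X\epsilon$ has level $\rho$ if and only if
$$\|W_\rho^{1/2}(A-X)\|_\infty^2\le\rho . \tag{3}$$
Write $W_\rho=V^*V$. The minimum of the left side is $h(\rho)=\|\Gamma_{VA}\|^2$. This function is positive, continuous and nonincreasing, so the optimal regret $\rho_*$ is the unique solution of $h(\rho)=\rho$. They realize an optimal filter with $3n$ states. We fix a causal symbol $X^\circ$ satisfying (3) at $\rho_*$. Their evidence that the optimal filter also has a small MSE is numerical.

Later work treats time-varying systems on finite horizons [2, 3] and pathlength regret [4]. These filters are also linear.

Minimizing the MSE under a worst-case constraint is the subject of mixed $H_2/H_\infty$ theory.

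- Linear filters were studied in [5, 6]. In the control problem, the optimal linear solution is non-rational when the constraint is active [7], and it is characterized in [8].
- Hassibi and Kailath [9] constructed finite-dimensional *nonlinear* mixed $H_2/H_\infty$ filters on a finite horizon. The idea of using accumulated worst-case slack to move toward the least-squares estimate is theirs.
- Kaftal, Larson and Weiss [10] and Foias and Frazho [11] proved simultaneous $L^2$ and $L^\infty$ bounds for the Nehari problem. Their $L^2$ factor diverges at the optimal $L^\infty$ level.

To my knowledge, the infinite-horizon optimum over all causal filters has not been determined for either the regret or the $H_\infty$ constraint. Nor do I know of a constant-factor MSE guarantee that stays bounded as $\rho\downarrow\rho_*$.

## 2. New results

For $\rho\ge\rho_*$ define
$$J(\rho)=J_K+\min\Big\{\|X\|_2^2:\ X\text{ a causal symbol},\ \ \|W_\rho^{1/2}(A-X)\|_2^2\le p\rho\Big\}. \tag{4}$$
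Constraint (3) must hold at every frequency and in every direction. The constraint in (4) is only its average. Lemma 7 gives the minimizer explicitly in terms of one scalar parameter.

Let $\rho_K$ be the positive root of $p\rho^2=\rho\|A\|_2^2+\langle A,SA\rangle_2$.

**Theorem 1 (exact trade-off).**

(a) No filter has level $\rho<\rho_*$, whatever the allowance. For $\rho\ge\rho_*$, every filter of level $\rho$, with any allowance, has $\mathrm{MSE}\ge J(\rho)$.

(b) For every $\rho>\rho_*$, an explicit time-invariant filter with $O(n)$ states has level $\rho$ and $\mathrm{MSE}=J(\rho)$.

(c) For every system and every $\rho\ge\rho_*$,
$$J(\rho)\le\tfrac{163}{88}J_K<1.86\,J_K .$$

(d) For $\rho\ge\rho_*$, we have $J(\rho)=J_K$ if and only if $\rho\ge\rho_K$. If $\rho>\max(\rho_*,\rho_K)$, then in the Gaussian model the filter in (b) almost surely outputs the Kalman estimate at all sufficiently large times.

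**Theorem 2 (the optimal level).**

(a) For every $\eta>0$, an explicit time-invariant filter with $O(n)$ states has $\mathrm{MSE}=J(\rho_*)$ and satisfies
$$|\operatorname{Reg}(\nu)|\le\rho_*\|\nu\|^2+\eta\|\nu\|\log(1+\|\nu\|)\quad\text{for every signal }\nu .$$

(b) If $s_t$ is scalar, the only filter of level $\rho_*$ with an allowance $\varphi(x)=o(x)$ is $q=X^\circ\epsilon$.

**Theorem 3 (unbounded gain over linear filters).**

(a) If $F,G,H,L$ are scalars, then $J(\rho)=J_K$ for all $\rho\ge\rho_*$.

(b) For each $0<\eta\le1/12$ there is such a system on which every linear filter of level $(1+\eta)\rho_*$, even a time-varying one, has $\mathrm{MSE}\ge J_K/(216\eta)$.

Thus the MSE of the filter of [1] can exceed $J_K$ by an arbitrarily large factor. By Theorem 2(b), the extra term in Theorem 2(a) therefore cannot be replaced by $o(\|\nu\|)$.

In the scalar example of [1, Table I], the pair (regret, MSE) is $(0.38,0.65)$ for their filter and $(0.70,0.60)$ for the Kalman filter. Theorems 1 and 3(a) give $(0.38,0.60)$ to the same precision.

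Let $\gamma_\infty^2=\inf_X\|\Xi-X\Theta\|_\infty^2$, over causal symbols $X$, be the optimal $H_\infty$ level.

**Corollary 4 (three criteria at once).** For every system and every $\eta>0$, a single filter has

- regret level $(1+\eta)\rho_*$;
- $\mathrm{MSE}<1.86\,J_K$;
- $\|s-\hat s\|^2\le\frac32(1+\eta)\gamma_\infty^2\|\nu\|^2$ for every signal $\nu$.

**Theorem 5 (mixed $H_2/H_\infty$ filtering).** Let $\rho>\gamma_\infty^2$. Among all filters with $\|s-\hat s\|^2\le\rho\|\nu\|^2$ for every signal $\nu$, the least MSE is given by (4) with $W_\rho$ replaced by $(I-S/\rho)^{-1}$. It is attained with $O(n)$ states.

## 3. Reduction for nonlinear filters

For a weight $W$, consider the condition
$$d\in\ell^2\quad\text{and}\quad\langle d,Wd\rangle\le\rho\|\epsilon\|^2+\psi(\|\epsilon\|)\quad\text{for every signal }\epsilon . \tag{5}$$

**Lemma 6.** Let $W=W_\rho$. If (5) holds for an allowance $\psi$, then $|\operatorname{Reg}(\nu)|\le\rho\|\nu\|^2+\psi(\|\nu\|)$. Conversely, level $\rho$ with allowance $\varphi$ implies (5) with $\psi(x)=\varphi(C(1+x))$ for some constant $C$.

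*Proof.* By (1), $\operatorname{Reg}(\nu)=\|d\|^2+2\langle N^*d,u\rangle$. Hence $|\operatorname{Reg}(\nu)|\le\langle d,Wd\rangle+\rho\|u\|^2$, which proves the first claim. Completing the square also gives
$$\operatorname{Reg}(\nu)-\rho\|\nu\|^2=\langle d,Wd\rangle-\rho\|\epsilon\|^2-\rho\|u-N^*d/\rho\|^2. \tag{6}$$

For the converse we need the following fact.

$(\ast)$ *For every signal $\epsilon$ and every $u\in\ker\Theta$, there are signals $\nu_j\to\Theta^*\epsilon+u$ with $\Theta\nu_j=\epsilon$.*

To see this, note that $\tilde x=x-\hat x$ satisfies
$$\tilde x_{t+1}=F\tilde x_t+Gw_t-KR^{1/2}\epsilon_t,\qquad R^{1/2}\epsilon_t=H\tilde x_t+v_t .$$
Choose $K_c$ with $F-GK_c$ stable. Setting $w_t=-K_c\tilde x_t$ and $v_t=R^{1/2}\epsilon_t-H\tilde x_t$ produces one signal with innovations $\epsilon$.

It remains to show that finitely supported sequences are dense in $\ker\Theta$. Choose a scalar polynomial $\chi$, with no zero on the circle, such that $\chi\Pi$ is a Laurent polynomial. For finitely supported $f$, the sequences $\chi f$ are dense in $\ell^2$. So the finitely supported sequences $\Pi\chi f$ are dense in $\ker\Theta$. This proves $(\ast)$.

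All the $\nu_j$ in $(\ast)$ give the same $d$, and $d\in\ell^2$ because the regret is finite. Taking $u=0$ gives
$$\|d\|^2\le\rho\|\epsilon\|^2+\varphi(1+\|\epsilon\|),$$
so $\|d\|=O(1+\|\epsilon\|)$. Now take $u=N^*d/\rho\in\ker\Theta$ and pass to the limit in (6). ∎

Sections 4 and 5 apply to any symbol $W=W^*\succeq I$, any $\rho>0$, and any causal symbol $X^\circ$ such that
$$(A-X^\circ)^*W(A-X^\circ)\preceq(\rho-\kappa)I,\qquad\kappa\ge0 . \tag{7}$$
For regret we take $W=W_\rho$ and $\kappa=\rho-\rho_*$. Then (7) holds because $W_\rho\preceq W_{\rho_*}$.

## 4. The lower bound

Put $c(X)=\langle A-X,W(A-X)\rangle_2$. For $\theta\in[0,1]$, factor $(1-\theta)I+\theta W=V_\theta^*V_\theta$ and set
$$X_\theta=V_\theta^{-1}\{V_\theta A\}_+ .$$

**Lemma 7.** There is a least $\theta\in[0,1]$ with $c(X_\theta)\le p\rho$. For this $\theta$, the symbol $X^\dagger:=X_\theta$ minimizes $\|X\|_2^2$ over causal $X$ subject to $c(X)\le p\rho$. Moreover,
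$$\theta\{W(A-X^\dagger)\}_+=(1-\theta)X^\dagger . \tag{8}$$
If $\theta=0$ then $X^\dagger=0$. If $\theta>0$ then $c(X^\dagger)=p\rho$.

*Proof.* For every $\theta$, the symbol $V_\theta^*V_\theta(A-X_\theta)=V_\theta^*\{V_\theta A\}_-$ has zero causal part. This is (8) for $X_\theta$. It is also the normal equation for the strictly convex function $(1-\theta)\|X\|_2^2+\theta c(X)$, so $X_\theta$ is the unique minimizer of that function.

The operator in this normal equation is affine in $\theta$ and bounded below by $I$. Hence $X_\theta$ and $c(X_\theta)$ are continuous in $\theta$. Also $c(X_1)\le c(X^\circ)\le p\rho$. So the least $\theta$ exists, and the constraint is tight if $\theta>0$.

If $\theta=0$, then $X^\dagger=0$ is optimal. If $0<\theta<1$, optimality follows from the minimizing property and tightness. If $\theta=1$, then $X^\dagger$ is the only feasible point. ∎

**Proposition 8.** Every filter satisfying (5) for some allowance $\psi$ has $\mathrm{MSE}\ge J_K+\|X^\dagger\|_2^2$.

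*Proof.* By (2) we may assume $\theta>0$. Let $\epsilon$ be standard Gaussian white noise on $[0,T)$ and zero elsewhere. Put
$$D=A-X^\dagger,\qquad q^\dagger=X^\dagger\epsilon,\qquad\delta=q-q^\dagger .$$
Then $d=D\epsilon-\delta$. Since $\psi(x)=o(x^2)$, taking expectations in (5) gives
$$\mathbb E\langle d,Wd\rangle\le p\rho T+o(T).$$
In particular $\mathbb E\|\delta\|^2=O(T)$. We also have $\mathbb E\langle D\epsilon,WD\epsilon\rangle=Tc(X^\dagger)=p\rho T$. Expanding and using $W\succeq I$, we obtain
$$\mathbb E\|\delta\|^2\le2\,\mathbb E\langle WD\epsilon,\delta\rangle+o(T).$$

The vector $(\{WD\}_-\epsilon)_t$ is centered and independent of $\delta_t$. So $WD$ may be replaced by its causal part, and (8) gives
$$\theta\,\mathbb E\|\delta\|^2\le2(1-\theta)\,\mathbb E\langle q^\dagger,\delta\rangle+o(T).$$
It follows that $\mathbb E\langle q^\dagger,\delta\rangle\ge-o(T)$. This is immediate if $\theta<1$. If $\theta=1$, then $\mathbb E\|\delta\|^2=o(T)$ and Cauchy–Schwarz applies.

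Next,
$$\sum_{t\ge T}\mathbb E|q^\dagger_t|^2=\sum_k\min(k,T)\|X^\dagger_k\|_F^2=O(1).$$
So the times $t\ge T$ contribute only $O(\sqrt T)$ to $\mathbb E\langle q^\dagger,\delta\rangle$. Therefore
$$\sum_{t=0}^{T-1}\mathbb E|q_t|^2\ge\sum_{t=0}^{T-1}\mathbb E\big(|q_t^\dagger|^2+2\delta_t^\top q_t^\dagger\big)\ge T\|X^\dagger\|_2^2-o(T).$$
By causality, truncating $\epsilon$ at $T$ does not change the left side. Now apply (2). ∎

*Proof of Theorem 1(a).* The MSE bound follows from Lemma 6 and Proposition 8.

Suppose a filter has level $0<\rho<\rho_*$ with some allowance. Write $W_\rho=V^*V$, and choose a unit vector $f$ with $\|\Gamma_{VA}f\|^2=h(\rho)>\rho$. On the input $\epsilon=\lambda f$, the output $q_{\le0}$ does not depend on $\lambda$. So (5) gives
$$\|\lambda\Gamma_{VA}f-(Vq)_{\le0}\|^2\le\rho\lambda^2+o(\lambda^2),$$
which is false for large $\lambda$. ∎

## 5. The filter

The linear filter $X^\dagger$ has the right MSE but may violate the regret bound. We use it while a running balance permits, and use $X^\circ$ otherwise.

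### 5.1 Construction

Let $g=(X^\dagger-X^\circ)\epsilon$. The output is
$$\hat s_t=\hat s_t^K+(X^\circ\epsilon)_t+\alpha_tg_t,\qquad\alpha_t\in\{0,1\}.$$
We call the filter *on* at time $t$ if $\alpha_t=1$, and *off* otherwise.

Put $\zeta_t=(\epsilon_t,\alpha_tg_t)$. The slack in (5) is the quadratic form
$$Q(\zeta):=\rho\|\epsilon\|^2-\langle d,Wd\rangle=\langle\zeta,\Phi\zeta\rangle,$$
where
$$\Phi=\operatorname{diag}(\rho I,0)-[\,A-X^\circ,\ -I\,]^*\,W\,[\,A-X^\circ,\ -I\,].$$
Choose a realization $\Phi_k=\mathsf C\mathsf M^{k-1}\mathsf B$ for $k\ge1$, with $\mathsf M$ stable. The filter maintains
$$\xi_{t+1}=\mathsf M\xi_t+\mathsf B\zeta_t,\qquad\beta_t=\zeta_t^\top\Phi_0\zeta_t+2\zeta_t^\top\mathsf C\xi_t,\qquad b_t=b_{t-1}+\beta_t,$$
$$r_t=\sum_{j\ge0}|\mathsf C\mathsf M^j\xi_{t+1}|^2,\qquad\mathcal E_t=\|\epsilon_{\le t}\| .$$
Here $r_t$ is a fixed quadratic form in $\xi_{t+1}$, found from a Lyapunov equation. At rest all these variables are zero and $\alpha=1$.

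At time $t$, compute the values $\beta_t^+,b_t^+,r_t^+$ that would result from choosing $\alpha_t=1$. Then apply one of two rules.

**Rule A** (for $\kappa>0$). Set $\alpha_t=1$ if and only if
$$b_t^+-r_t^+/\kappa\ge(1-\alpha_{t-1})\,\mathcal E_t .$$

**Rule B** (for $\kappa=0$). Let $\varphi(x)=\eta x\log(1+x)$. Set $\alpha_t=1$ if and only if
$$4\sqrt{r_t^+}\le\eta\log(1+\mathcal E_t)\qquad\text{and}\qquad b_t^+\ge-\tfrac14(1+\alpha_{t-1})\,\varphi(\mathcal E_t).$$

Both filters are causal and time-invariant. Their symbols arise from $\Theta$ and $\Xi$ by a fixed number of sums, products, inverses, adjoints, causal truncations, spectral factorizations and Nehari extensions. Each operation increases the largest degree by at most a constant factor. So the filters have $O(n)$ states.

### 5.2 The worst-case guarantee

**Proposition 9.** Rule A satisfies (5) with $\psi=0$. Rule B satisfies (5) with $\psi=\varphi$.

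*Proof.* If $\epsilon$ is a signal, so is $\zeta$. Since $\Phi_{-k}=\Phi_k^\top$, we have $b_t=Q(\zeta_{\le t})$, and hence $b_t\to Q(\zeta)$.

At an on-time, $b_t\ge0$ under Rule A and $b_t\ge-\varphi(\|\epsilon\|)/2$ under Rule B. This settles the case of arbitrarily large on-times.

Otherwise let $\tau$ be the last on-time, so that $\zeta=\zeta_{\le\tau}+(\epsilon_{>\tau},0)$. Put $x=\|\epsilon_{>\tau}\|$. We have $\|(\Phi\zeta_{\le\tau})_{>\tau}\|^2=r_\tau$, and (7) gives $Q(\epsilon_{>\tau},0)\ge\kappa x^2$. Thus
$$Q(\zeta)\ge b_\tau-2\sqrt{r_\tau}\,x+\kappa x^2 .$$
Under Rule A the right side is at least $b_\tau-r_\tau/\kappa\ge0$. Under Rule B each of the first two terms is at least $-\varphi(\|\epsilon\|)/2$. ∎

### 5.3 The balance under Gaussian noise

Extend $(\epsilon_t)_{t\ge0}$ to a two-sided independent standard normal sequence $\bar\epsilon$. For $i\in\{0,1\}$ put
$$\bar\zeta^i=\big(\bar\epsilon,\ i(X^\dagger-X^\circ)\bar\epsilon\big),$$
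and let $Y^i_t$ be the value of $\beta_t$ computed from $\bar\zeta^i$. These processes are stationary and ergodic. Their means are
$$\mu_0=p\rho-c(X^\circ)\ge p\kappa,\qquad\mu_1=p\rho-c(X^\dagger)\ge0 .$$

Choose $\lambda\in(0,1)$ so that $\mathsf M^k$ and the coefficients of $X^\dagger-X^\circ$ are $O(\lambda^{3k})$. Put
$$Z_t=\sum_{k\ge0}\lambda^{2k}|\bar\epsilon_{t-k}|^2 .$$

**Lemma 10.** There is a constant $C$ such that, for every switching sequence:

(i) each of $|g_t|^2$, $|\beta_t|$, $|\beta_t^+|$, $r_t^+$ and $|Y_t^i|$ is at most $CZ_t$;

(ii) if $0\le\tau\le t$ and $\alpha=i$ on $[\tau,t]$, then $|\beta_t-Y_t^i|\le C\lambda^{t-\tau}Z_t$.

*Proof.* From $|\bar\epsilon_{t-k}|\le\lambda^{-k}\sqrt{Z_t}$ we get
$$|g_{t-k}|,\ |\zeta_{t-k}|,\ |\bar\zeta^i_{t-k}|\le C\lambda^{-k}\sqrt{Z_t}.$$
Summing against $\|\mathsf M^{k-1}\|=O(\lambda^{3k})$ proves (i).

For (ii), we claim that for all $k\ge0$,
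$$|\zeta_{t-k}-\bar\zeta^i_{t-k}|\le C\lambda^{t-\tau-2k}\sqrt{Z_t}.$$
If $t-k<\tau$, this follows from the preceding bound. If $t-k\ge\tau$, the difference comes only from $\bar\epsilon$ at negative times. It is then at most $C\sum_{j>t-k}\lambda^{3j}\lambda^{-k-j}\sqrt{Z_t}$, which implies the claim. Summing against $\lambda^{3k}$ proves (ii). ∎

Write $\sum_{t\le T}$ for the sum over $0\le t\le T$. By the ergodic theorem, almost surely $\mathcal E_T^2\sim pT$ and $\sum_{t\le T}Z_t=O(T)$. Applying it to $Z_t\mathbf 1\{Z_t>k\}$ for every integer $k$ also shows that, almost surely,
$$\sum_{t\in I_T}Z_t=o(T)\quad\text{for all choices of }I_T\subset[0,T]\text{ with }|I_T|=o(T). \tag{9}$$
In particular $Z_T=o(T)$.

**Proposition 11.** Under either rule, $\mathrm{MSE}=J_K+\|X^\dagger\|_2^2$. Under Rule B, and under Rule A when $\mu_1>0$, there are almost surely only finitely many off-times.

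*Proof.* Let $O_T$ be the number of off-times in $[0,T]$. For the MSE it suffices to prove $O_T=o(T)$ almost surely. Indeed $q_t-(X^\dagger\epsilon)_t=-(1-\alpha_t)g_t$, and for every $k$,
$$\frac1{T+1}\sum_{t\le T}\mathbb E\big[(1-\alpha_t)|g_t|^2\big]\le\frac{Ck\,\mathbb EO_T}{T+1}+C\,\mathbb E\big[Z_0\mathbf 1\{Z_0>k\}\big].$$
Let $T\to\infty$, then $k\to\infty$, and use (2). All the remaining statements hold almost surely.

**Rule A, step 1: there are $o(T)$ switches in $[0,T]$.** Put $m_t=b_t^+-r_t^+/\kappa$. Lemma 10(i) gives $|m_t-m_{t-1}|\le C(Z_t+Z_{t-1})$. So the total variation of $m$ on $[0,T]$ is $O(T)$.

At a switch off, $m<0$. At the next switch on, say at time $t$, we have $m_t\ge\mathcal E_t$. Since $\mathcal E_t\to\infty$, there can be only $o(T)$ such rises.

**Rule A, step 2: the balance follows its mean drift.** We show that
$$b_T=\mu_0O_T+\mu_1(T+1-O_T)+o(T). \tag{10}$$
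Fix $k$. Only $o(T)$ times lie within $k$ steps after a switch or after time $0$. Use Lemma 10(i) and (9) at those times, and Lemma 10(ii) at the others. Letting $k\to\infty$ gives
$$\sum_{t\le T}|\beta_t-Y_t^{\alpha_t}|=o(T).$$

Now fix $i$, and put $a_t=\mathbf 1\{\alpha_t=i\}$ and $\tilde Y_t=Y^i_t-\mu_i$. For fixed $j$, we have $a_t\ne a_{t-j}$ at only $o(T)$ times. By (9),
$$\sum_{t\le T}a_t\tilde Y_t=\sum_{t\le T}a_t\tilde Y_{t+j}+o(T).$$
Averaging over $0\le j<k$ and applying the ergodic theorem gives
$$\limsup_T\frac1T\Big|\sum_{t\le T}a_t\tilde Y_t\Big|\le\mathbb E\Big|\frac1k\sum_{j=0}^{k-1}\tilde Y_j\Big| .$$
The right side tends to $0$ as $k\to\infty$, by the $L^1$ ergodic theorem. This proves (10).

**Rule A, step 3: off-times are rare.** At an off-time $T$ we have $m_T<\mathcal E_T$, so $b_T\le\mathcal E_T+CZ_T=o(T)$. By (10), $p\kappa\,O_T\le o(T)$ along the off-times. Since $O_T$ is constant between off-times, $O_T=o(T)$ for all $T$.

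If $\mu_1>0$, then (10) shows that $b_T$ grows linearly, so there are no large off-times.

**Rule B.** Gaussian tail bounds give $Z_t=O(\log t)$. The sum $\sum_{j=0}^{t-1}Y^i_j$ is a quadratic form in $\bar\epsilon$ with matrix $M=B_1^*\mathbf 1_{[0,t)}B_2$, for fixed symbols $B_1,B_2$. Thus $M$ is trace class, $\|M\|=O(1)$ and $\|M\|_F^2=O(t)$.

The Hanson–Wright inequality [15], extended to such $M$ by truncation, states that for an absolute constant $c>0$,
$$\mathbb P\big(|\bar\epsilon^\top M\bar\epsilon-\operatorname{tr}M|>x\big)\le2\exp\big(-c\min\{x^2/\|M\|_F^2,\ x/\|M\|\}\big).$$
By Borel–Cantelli, $\sum_{j=0}^{t-1}(Y_j^i-\mu_i)=O(\sqrt{t\log t})$.

On the other hand, $\varphi(\mathcal E_t)$ has order $\sqrt t\log t$, and $\mu_0,\mu_1\ge0$. By Lemma 10, there is therefore a finite random $t_0$ such that for all $t\ge t_0$:

- the first test in Rule B is passed;
- if $0\le\tau<t$ and $\alpha_j$ is constant for $\tau<j<t$, then $b_t^+\ge b_\tau-\varphi(\mathcal E_t)/8$.

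Suppose the filter is off at some time after $t_0$. It cannot stay off forever, because for fixed $\tau$ we eventually have $b_\tau-\varphi(\mathcal E_t)/8\ge-\varphi(\mathcal E_t)/4$.

When it switches on, say at time $\tau\ge t_0$, we have $b_\tau\ge-\varphi(\mathcal E_\tau)/4$. By induction on $t>\tau$, we get $b_t^+\ge-\frac38\varphi(\mathcal E_t)$ and $\alpha_t=1$. So the filter stays on. ∎

*Proof of Theorem 1(b), Theorem 1(d) and Theorem 2(a).* For Theorems 1(b) and 2(a), combine Lemmas 6 and 7 with Propositions 9 and 11.

For Theorem 1(d), $J(\rho)=J_K$ holds exactly when
$$c(0)=\|A\|_2^2+\langle A,SA\rangle_2/\rho\le p\rho,$$
that is, when $\rho\ge\rho_K$. If $\rho>\rho_K$, then $X^\dagger=0$ and $\mu_1>0$, so Proposition 11 gives the last claim. ∎

## 6. Comparison with the Kalman and $H_\infty$ filters

We need the following known result. A proof is included in the appendix.

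**Lemma 12** ([10, 11]). If $\|\Gamma_A\|^2\le\rho$ and $\tau>1$, there is a causal symbol $X'$ with
$$\|A-X'\|_\infty^2\le\tau\rho,\qquad\|X'\|_2^2\le\frac{\|A\|_2^2}{\tau-1}.$$

*Proof of Theorem 1(c).* Since $W_{\rho_*}\succeq I$, we have $\|\Gamma_A\|^2\le\rho_*\le\rho$. Apply Lemma 12 with $\tau=5/2$. Put $D'=A-X'$, $X=X^\dagger$ and $D=A-X$. Then
$$\|X'\|_2^2\le\tfrac23\|A\|_2^2,\qquad\langle SD',D'\rangle_2=\|N^*D'\|_2^2\le\tfrac52\rho\|N\|_2^2 .$$

For $W=W_\rho$, equation (8) reads $X=(\theta/\rho)\{SD\}_+$. Pair it with the causal symbol $X-X'=D'-D$:
$$\langle X,X-X'\rangle_2=\frac\theta\rho\langle SD,D'-D\rangle_2\le\frac\theta{4\rho}\langle SD',D'\rangle_2\le\frac58\|N\|_2^2 .$$
The first inequality follows from $\|N^*(D-D'/2)\|_2^2\ge0$. Also,
$$\langle X,X'\rangle_2\le\tfrac4{15}\|X\|_2^2+\tfrac{15}{16}\|X'\|_2^2\le\tfrac4{15}\|X\|_2^2+\tfrac58\|A\|_2^2 .$$
Adding the two estimates gives $\frac{11}{15}\|X\|_2^2\le\frac58J_K$. Hence $\|X\|_2^2\le\frac{75}{88}J_K$, as required. ∎

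*Proof of Corollary 4.* Use the filter of Theorem 1(b) with $\rho=(1+\eta)\rho_*$. Only the third claim remains.

Write $W_\rho=V^*V$. By (1) and (5),
$$s-\hat s=\big[\sqrt\rho\,V^{-1},\ N\big]\begin{bmatrix}Vd/\sqrt\rho\\u\end{bmatrix},\qquad\frac{\|Vd\|^2}\rho+\|u\|^2\le\|\nu\|^2 .$$
The row operator has squared norm $\|\rho^2(\rho I+S)^{-1}+S\|_\infty$.

We have $\rho_*\le\gamma_\infty^2$, because $\operatorname{Reg}\le\|s-\hat s\|^2$. We also have $\|S\|_\infty\le\gamma_\infty^2$, because $(\Xi-X\Theta)\Pi=N$ for every $X$. The function $\rho^2/(\rho+x)+x$ is nondecreasing in both $\rho>0$ and $x\ge0$. At $\rho=x=(1+\eta)\gamma_\infty^2$ it equals $\frac32(1+\eta)\gamma_\infty^2$. ∎

*Proof of Theorem 5.* Since $\rho>\|S\|_\infty$, the weight $W=(I-S/\rho)^{-1}$ is a symbol with $W\succeq I$. Completing the square gives
$$\max_{u\in\ker\Theta}\big(\|d+Nu\|^2-\rho\|u\|^2\big)=\langle d,Wd\rangle,$$
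with maximizer $u=N^*(\rho I-S)^{-1}d$. By (1) and $(\ast)$, the $H_\infty$ constraint is therefore equivalent to (5) with this $W$ and $\psi=0$.

Choose $\rho'\in(\gamma_\infty^2,\rho)$. Apply the same equivalence and Nehari's theorem at level $\rho'$. This gives a causal symbol $X^\circ$ of degree $O(n)$ with
$$(A-X^\circ)^*(I-S/\rho')^{-1}(A-X^\circ)\preceq\rho'I .$$
So (7) holds with $\kappa=\rho-\rho'>0$. Lemma 7 and Propositions 8, 9 and 11 now apply. ∎

## 7. Uniqueness at $\rho_*$ and separation from linear filters

In this section $W=W_{\rho_*}=V^*V$ and $\Gamma=\Gamma_{VA}$. Choose a unit signal $f$, supported in $t>0$, with $\|\Gamma f\|^2=\rho_*$. We adapt the maximizing-vector argument of Adamjan, Arov and Krein [14] to nonlinear and time-varying filters.

*Proof of Theorem 2(b).* By Lemma 6, condition (5) holds with $\psi(x)=o(x)$. Fix a signal $\epsilon$ with output $q$, and put
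$$e=\big(V(A\epsilon_{\le0}-q)\big)_{\le0}.$$
On the input $\epsilon_{\le0}+\lambda f$, the output up to time $0$ is still $q_{\le0}$. So (5) gives
$$\|e+\lambda\Gamma f\|^2\le\rho_*\big(\|\epsilon_{\le0}\|^2+\lambda^2\big)+o(|\lambda|).$$
The quadratic terms cancel. Letting $\lambda\to\pm\infty$ gives $\langle e,\Gamma f\rangle=0$.

The same holds for the filter $X^\circ$. Subtracting, $V(q-X^\circ\epsilon)$ is orthogonal to $\Gamma f$. Repeating the argument at every time shows that it is orthogonal to all shifts of $\Gamma f$.

The Fourier transform of $\Gamma f$ is a nonzero scalar rational function, so it is nonzero almost everywhere. Its shifts therefore span a dense subspace of $\ell^2(\mathbb Z)$. Hence $q=X^\circ\epsilon$. ∎

*Proof of Theorem 3(a).* Put $\phi=F_P\in(-1,1)$ and $a=LPH\phi^{1-\ell}/\sqrt R$. On the circle, $|z-F|^2+H^2G^2=R|1-\phi z|^2$. Therefore
$$A=\frac{az}{1-\phi z},\qquad W=1+\frac m{|1-\phi z|^2},\qquad m=\frac{L^2G^2}{R\rho_*}>0 .$$
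The spectral factor is $V=(c_0-c_1z^{-1})/(1-\phi z^{-1})$, where
$$c_0c_1=\phi,\qquad c_0^2+c_1^2=1+\phi^2+m,\qquad|c_1|<c_0 .$$
So $c_0^2$ is the largest root of $x+\phi^2/x=1+\phi^2+m$. This root exceeds $1$, and hence $c_0^2\ge1+m$. It follows that
$$(c_0-c_1\phi)^2=c_0^2(1-\phi^2)-2\phi^2+\phi^2(1+\phi^2+m)\ge(1-\phi^2)^2+m .$$

Comparing coefficients gives $\{VA\}_-=\dfrac{c_0-c_1\phi}{1-\phi^2}\,A$. Thus $\Gamma$ has rank one, we may take $f_t=\sqrt{1-\phi^2}\,\phi^{t-1}$ for $t\ge1$, and
$$\rho_*=\frac{a^2(c_0-c_1\phi)^2}{(1-\phi^2)^4}\ge\frac{a^2}{(1-\phi^2)^2}+\frac{a^2m}{(1-\phi^2)^4}. \tag{11}$$
On the other hand, Parseval's identity gives
$$c(0)=\frac{a^2}{1-\phi^2}+\frac{a^2m(1+\phi^2)}{(1-\phi^2)^3}.$$
Each term is at most the corresponding term in (11). So $c(0)\le\rho_*$, which means $\rho_K\le\rho_*$. ∎

*Proof of Theorem 3(b).* Take $F=H=L=1$ and $G^2=P^2/(1+P)$, with $P=12\eta\le1$. Then $P$ is the Riccati solution, $R=1+P$, $\phi=1/R$ and $J_K\le P$. By (11),
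$$\rho_*\ge\frac{R}{(R+1)^2}\ge\frac29 .$$

First consider $X^\circ$, and put $D^\circ=A-X^\circ$. We have $(VD^\circ f)_{\le0}=\Gamma f$ and $\|VD^\circ\|_\infty^2\le\rho_*$. Hence $(VD^\circ f)_{>0}=0$ and $\|VD^\circ f\|^2=\rho_*$. The transform of $f$ has no zero on the circle, so $W|D^\circ|^2=\rho_*$ everywhere on the circle. The MSE of $X^\circ$ is therefore
$$\|N\|_2^2+\|D^\circ\|_2^2=\frac1{2\pi}\int_0^{2\pi}\Big(S+\frac{\rho_*^2}{\rho_*+S}\Big)d\omega\ge\rho_* . \tag{12}$$

Now let $q=\mathcal X\epsilon$ be any linear filter of level $(1+\eta)\rho_*$. Let $f^{(t)}$ be the shift of $f$ that starts at time $t+1$. The part of $V(A-\mathcal X)f^{(t)}$ up to time $t$ has squared norm $\rho_*$. By (5), the rest has squared norm at most $\eta\rho_*$. For $X^\circ$, the first part is the same and the rest is zero. Since $W\ge1$,
$$\|(\mathcal X-X^\circ)f^{(t)}\|^2\le\eta\rho_* .$$

The unit impulse at time $t+1$ equals $(f^{(t)}-\phi f^{(t+1)})/\sqrt{1-\phi^2}$. So each column of $\mathcal X-X^\circ$ has squared norm at most
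$$\eta\rho_*\frac{1+\phi}{1-\phi}=\eta\rho_*\frac{2+P}P\le\frac{\rho_*}4 .$$
Under white innovations, the two outputs therefore differ by at most $\rho_*/4$ in time-averaged mean square. By (12) and Minkowski's inequality,
$$\mathrm{MSE}\ge\big(\sqrt{\rho_*}-\tfrac12\sqrt{\rho_*}\big)^2\ge\frac1{18}\ge\frac{J_K}{216\eta}.\qquad∎$$

## 8. Scope

The regret guarantees hold for every finite-energy disturbance of a system initially at rest. The MSE statements are long-run averages, and we do not bound the initial transient. For vector-valued targets, we do not determine the least MSE at exactly $\rho_*$ with zero allowance.

We do not claim that $163/88$ is the best constant, but it cannot be replaced by $1$. For $\mathcal H=z^{-2}$ and $\mathcal L=z^{-1}+z^{-2}$, we have $A=z/\sqrt2$ and $S=1+\cos\omega$. Then $\rho_K=1$, while $h(1)=(2+\sqrt3)/4<1$. Hence $\rho_*<\rho_K$ and $J(\rho_*)>J_K$.

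## Appendix: proof of Lemma 12

This is the standard central-solution argument. Scale $A$ so that $\tau\rho=1$. Use the variable $\omega=z^{-1}$, so that causal symbols are analytic in the closed unit disc. Let $\Gamma f=\{Af\}_-$ on the Hardy space $H^2(\mathbb C^p)$. Then $\|\Gamma\|^2\le1/\tau<1$.

The form $[f,g]=\langle f,g\rangle-\langle\Gamma f,\Gamma g\rangle$ is positive definite. It satisfies $[\omega f,\omega f]\ge[f,f]$, because $\Gamma(\omega f)=\{\omega\Gamma f\}_-$.

Define $U=(I-\Gamma^*\Gamma)^{-1}I_p$ column by column. The columns of $U-I_p$ lie in the range of $\Gamma^*$, so $U$ is a causal symbol. For every constant vector $c$ we have $[f,Uc]=\langle f,c\rangle$.

Suppose $U(\omega_0)c=0$ with $c\ne0$ and $|\omega_0|\le1$. Write $Uc=(\omega-\omega_0)f$ with $f\in H^2$. Since $[\omega f,Uc]=0$,
$$|\omega_0|^2[f,f]=[\omega f,\omega f]+[Uc,Uc]>[f,f],$$
a contradiction. So $U^{-1}$ is a causal symbol. Put
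$$X'=\{AU\}_+U^{-1},\qquad D'=A-X'=(\Gamma U)U^{-1}.$$

For $k\ge0$ and constant vectors $c,c'$,
$$\langle\omega^kUc,Uc'\rangle-\langle\omega^k\Gamma Uc,\Gamma Uc'\rangle=[\omega^kUc,Uc']=\langle\omega^kUc,c'\rangle .$$
Hence the Hermitian function $U^*U-(\Gamma U)^*(\Gamma U)$ is constant on the circle, and it equals the zeroth coefficient $U_0$.

We have $(I-\Gamma^*\Gamma)^{-1}=I+\Gamma^*(I-\Gamma\Gamma^*)^{-1}\Gamma$ and $\Gamma I_p=A$. So $U_0=I+Z$, where $Z\succeq0$ and $\operatorname{tr}Z\le\frac\tau{\tau-1}\|A\|_2^2$.

Finally, $I-D'^*D'=U^{-*}U_0U^{-1}\succeq0$, so $\|D'\|_\infty\le1$. Integrating the trace and keeping only the zeroth coefficient gives
$$p-\|D'\|_2^2=\|U_0^{1/2}U^{-1}\|_2^2\ge\operatorname{tr}U_0^{-1}\ge p-\operatorname{tr}Z .$$
Therefore $\|X'\|_2^2=\|D'\|_2^2-\|A\|_2^2\le\|A\|_2^2/(\tau-1)$. ∎

## References

1. O. Sabag and B. Hassibi, *Regret-optimal filtering for prediction and estimation*, arXiv:2101.10357.
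2. G. Goel and B. Hassibi, *Regret-optimal estimation and control*, arXiv:2106.12097.
3. J.-S. Brouillon, F. Dörfler and G. Ferrari-Trecate, *Minimal regret state estimation of time-varying systems*, arXiv:2211.14033.
4. G. Goel and B. Hassibi, *Online estimation and control with optimal pathlength regret*, arXiv:2110.12544.
5. D. S. Bernstein and W. M. Haddad, *Steady-state Kalman filtering with an $H_\infty$ error bound*, Systems & Control Letters 12 (1989), 9–16.
6. B. Halder, B. Hassibi and T. Kailath, *Mixed $H^2/H^\infty$ estimation: preliminary analytic characterization and a numerical solution*, IFAC World Congress, 1996.
7. A. Megretski, *On the order of optimal controllers in the mixed $H_2/H_\infty$ control*, IEEE Conference on Decision and Control, 1994.
8. V. Malik, T. Kargin, J. Hajar and B. Hassibi, *Optimal infinite-horizon mixed $H_2/H_\infty$ control*, arXiv:2409.20020.
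9. B. Hassibi and T. Kailath, *On nonlinear filters for mixed $H^2/H^\infty$ estimation*, American Control Conference, 1997; and *On adaptive filtering with combined least-mean-squares and $H^\infty$ criteria*, Asilomar Conference, 1997.
10. V. Kaftal, D. Larson and G. Weiss, *Quasitriangular subalgebras of semifinite von Neumann algebras are closed*, J. Funct. Anal. 107 (1992).
11. C. Foias and A. E. Frazho, *Commutant lifting and simultaneous $H^\infty$ and $L^2$ suboptimization*, SIAM J. Math. Anal. 23 (1992).
12. Z. Nehari, *On bounded bilinear forms*, Ann. of Math. 65 (1957).
13. K. Glover, *All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds*, Int. J. Control 39 (1984).
14. V. M. Adamjan, D. Z. Arov and M. G. Krein, *Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem*, Math. USSR Sbornik 15 (1971).
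15. M. Rudelson and R. Vershynin, *Hanson–Wright inequality and sub-Gaussian concentration*, Electron. Commun. Probab. 18 (2013).
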